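# Computing Geodesic Two-Centres in a Simple Polygon in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of covering $n$ points in a simple polygon with $m$ vertices by two geodesic discs of the smallest common radius. The fastest known algorithm takes $O(n(n+m))$ time, up to polylogarithmic factors. We give an exact algorithm that runs in $O(m+n\log^8 n)$ expected time.

We then show that two smallest congruent geodesic discs covering the whole polygon can be found in $O(m\log^{14}m)$ expected time. The previous bound was $O(m^2\log^2 m)$. Both of our bounds are optimal up to polylogarithmic factors.

## 1 Introduction

The *planar two-centre* problem asks for two congruent discs of minimum radius that together contain $n$ given points. Agarwal and Sharir [1] solved it in near-quadratic time. Sharir [24] found the first near-linear algorithm, which runs in $O(n\log^9 n)$ time. Eppstein [10] obtained $O(n\log^2 n)$ expected time, and Cho et al. [8] eventually reached the optimal $O(n\log n)$.

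This paper concerns the same problem inside a simple polygon $P$. Write $\Pi(x,y)$ for the shortest path in $P$ between $x$ and $y$, and $d(x,y)$ for its length. The *geodesic disc* $D(c,\rho)$ is $\{x\in P: d(c,x)\le\rho\}$. Two versions of the problem have been studied.

> **Geodesic Two-Centre of a Point Set.** Given a simple polygon $P$ with $m$ vertices and a set $S$ of $n\ge3$ *sites* in $P$, find $c_1,c_2\in P$ and the minimum $\rho^*$ such that $S\subseteq D(c_1,\rho^*)\cup D(c_2,\rho^*)$.
>
> **Geodesic Two-Centre of a Polygon.** Do the same, with the two discs required to cover all of $P$.

Oh, Bae, and Ahn [20] solve the first problem in $O(n(n+m)\log^3(n+m)\log n)$ time. Oh, De Carufel, and Ahn [21] solve the second in $O(m^2\log^2m)$ time. To our knowledge, it has been open whether either can be solved in subquadratic time.

As in [3, 19], we assume that no vertex of $P$ is equidistant from two sites and that no point of $P$ is equidistant from four sites. In the second problem the sites are the vertices of $P$. We work in the real RAM, in which semialgebraic problems of constant size take constant time. Let $N=n+m$. Our results are as follows.

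**Theorem 1.** *A geodesic two-centre of $n$ sites in a simple polygon with $m$ vertices can be computed in $O(m+n\log^8n)$ expected time.*

**Theorem 2.** *A geodesic two-centre of a simple polygon with $m$ vertices can be computed in $O(m\log^{14}m)$ expected time.*

Our use of random candidate radii follows the merge step that Bose, D'Angelo, and Durocher [3] use to approximate the smallest $k$-enclosing geodesic disc. An obtuse-angle argument lets them move the unknown centre onto a chord, at the cost of doubling the radius. On the chord, each site becomes an interval. They then overlay the intervals for a random candidate radius, discard the candidates this rules out, and finish in logarithmically many rounds.

Our algorithm for two centres is exact. We show that either one of two explicit points lies in both discs of an optimal solution, or one centre can be moved onto a known curve *without increasing the radius*. The first case reduces to searching a cyclic list. In the second case, the sites become intervals and random candidate radii lead to the optimum.

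### 1.1 Related Work

A single geodesic centre of a polygon can be found in $O(m\log m)$ time [22], and even in $O(m)$ time [2]. Vigan [25] gave a polynomial-time algorithm for covering a polygon with two geodesic discs, which [21] improved. For convex polygons, where the metric is Euclidean, $O(m\log m)$ time suffices [9].

Sharir [24] treats nearby and distant centres separately. For nearby centres he sorts the sites around a point common to both discs. For distant centres he pushes one centre to the boundary of an intersection of discs. Our two cases descend from his. However, he finds the common point, or a separating line, among constantly many evenly spaced candidates. Such a packing argument is not directly available in a polygon, whose doubling dimension is unbounded [3]. Lemma 3 takes its place. A further difficulty is that one geodesic disc can have $\Theta(m)$ boundary pieces, so we never construct a disc.

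Oh, Bae, and Ahn [20] also move centres along intersections of discs, and they treat the case of a hull vertex lying in both discs. Their procedure is run separately for many splits of the geodesic hull. The reduction of the polygon problem to $O(m)$ pairs of edges is due to [21]. What we add there is a polylogarithmic solution for each pair.

Our subroutines adapt three known techniques: sampling of pairs as in slope selection [17], nested binary search for geodesic centres [19, 22], and randomized incremental linear programming [18, 23] driven by range queries, as in Chan [6].

### 1.2 Geodesic Convexity

Throughout, *convex* means geodesically convex. We use four standard facts. The first two hold because $(P,d)$ is a CAT(0) space [5, Part II].

**(G1)** If $x_\lambda$ and $y_\lambda$, $0\le\lambda\le1$, traverse shortest paths at constant speeds, then $d(x_\lambda,y_\lambda)$ is convex in $\lambda$. Moreover, for every $p\in P$,
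$$d(p,x_\lambda)^2\le(1-\lambda)\,d(p,x_0)^2+\lambda\,d(p,x_1)^2-\lambda(1-\lambda)\,d(x_0,x_1)^2. \tag{1}$$

**(G2)** Let $\theta$ be the angle between the first edges of $\Pi(c,p)$ and $\Pi(c,q)$, measured inside $P$ and capped at $\pi$. Then
$$d(p,q)^2\ge d(c,p)^2+d(c,q)^2-2\,d(c,p)\,d(c,q)\cos\theta.$$

**(G3)** (Ivanov [15].) In a compact uniquely geodesic space of topological dimension $\kappa$, a finite family of convex sets with empty intersection has a subfamily of at most $\kappa+1$ sets with empty intersection. The sets need not be open or closed.

**(G4)** If $t_1,t_2,t_3,t_4$ occur in this cyclic order on $\partial P$, possibly with coincidences, then every path in $P$ from $t_1$ to $t_3$ meets every path from $t_2$ to $t_4$.

By (G1), open and closed discs are convex. For a non-empty compact set $X$, let $\varphi_X(x)=\max_{p\in X}d(x,p)$. This function is convex, and by (1) it has a unique minimizer $\operatorname{cen}(X)$. Its minimum value is $\operatorname{rad}(X)$, and we set $\operatorname{rad}(\emptyset)=0$. Let
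$$K(X,\rho)=\bigcap_{p\in X}D(p,\rho)$$
be the set of centres of radius-$\rho$ discs that contain $X$. The *cost* of a partition $S=S_1\cup S_2$ is $\max\{\operatorname{rad}(S_1),\operatorname{rad}(S_2)\}$, so $\rho^*$ is the minimum cost.

The next lemma plays the role of the projection lemma of [3]. It says when a centre can slide towards a point $o$ without losing a site.

**Lemma 1.** *If $d(c,p)\le\rho$, $y\in\Pi(o,c)$, and $d(o,p)^2\le\rho^2+d(o,y)^2$, then $d(y,p)\le\rho$.*

*Proof.* Let $\delta=d(o,c)$ and $d(o,y)=\lambda\delta$. Then $d(o,p)^2\le\rho^2+\lambda\delta^2$, and (1) gives
$$d(y,p)^2\le(1-\lambda)(\rho^2+\lambda\delta^2)+\lambda\rho^2-\lambda(1-\lambda)\delta^2=\rho^2. \qquad\square$$

**Lemma 2.** *Let $X$ be finite, let $\rho>0$, and suppose that $K(X,\rho)$ is non-empty and at distance $\delta>0$ from a point $a$. Then there are $p,q\in X$, possibly equal, such that*
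$$d(a,K(\{p,q\},\rho))=\delta\quad\text{and}\quad d(a,p)^2+d(a,q)^2\ge2(\rho^2+\delta^2).$$

*Proof.* The open disc $U$ of radius $\delta$ around $a$ misses the non-empty set $K(X,\rho)$. By (G3), a minimal $Y\subseteq X$ with $U\cap K(Y,\rho)=\emptyset$ has one or two elements. Then $d(a,K(Y,\rho))=\delta$. If $Y=\{p\}$, then $d(a,p)=\rho+\delta$, and we take $q=p$.

Suppose $Y=\{p,q\}$, and let $c$ be the point of $K(X,\rho)$ closest to $a$. If $d(c,p)<\rho$, a short step from $c$ towards a point of $U\cap D(q,\rho)$ would enter $U\cap K(Y,\rho)$. Hence $d(c,p)=\rho$, and likewise $d(c,q)=\rho$.

Let $\theta_p$ and $\theta_q$ be the angles that $\Pi(c,a)$ forms with $\Pi(c,p)$ and $\Pi(c,q)$. If $\theta_p+\theta_q<\pi$, the three paths leave $c$ within a wedge of angle less than $\pi$ that lies locally in $P$. A short step along its bisector then decreases all three distances, and again enters $U\cap K(Y,\rho)$. Thus $\theta_p+\theta_q\ge\pi$, so $\cos\theta_p+\cos\theta_q\le0$. Adding the inequalities (G2) for $d(a,p)$ and $d(a,q)$ finishes the proof. $\square$

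### 1.3 Pivots and Remote Sites

A *pivot* is a point that lies in both discs of some optimal solution. For a site $a$, let
$$A_a^*=\{p\in S:d(a,p)>2\rho^*\}.$$
No disc of radius $\rho^*$ contains both $a$ and a site of $A_a^*$. Hence one part of every optimal partition contains all of $A_a^*$. We call $a$ *remote* if $A_a^*\neq\emptyset$ and
$$d(a,K(A_a^*,\rho^*))\ge\sqrt3\,\rho^*.$$

**Lemma 3.** *Let $a,b$ be a farthest pair of sites and let $\mu$ be the midpoint of $\Pi(a,b)$. Then $\operatorname{cen}(S)$ is a pivot, or $\mu$ is a pivot, or one of $a$ and $b$ is remote.*

*Proof.* Write $\rho=\rho^*$ and $\Delta=d(a,b)$, and fix an optimal partition $S_1\cup S_2$.

Suppose first that $\Delta\le2\rho$. Let $o=\operatorname{cen}(S)$ and $R=\operatorname{rad}(S)$, and let $s$ be a site at distance $R$ from $o$. Applying (1) along $\Pi(o,s)$ gives
$$R^2\le\varphi_S(x_\lambda)^2\le(1-\lambda)R^2+\lambda\Delta^2-\lambda(1-\lambda)R^2.$$
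Thus $(2-\lambda)R^2\le\Delta^2$ for every $\lambda\in(0,1]$, and so $R^2\le\Delta^2/2\le2\rho^2$. Take $c_i\in K(S_i,\rho)$. If $d(o,c_i)>\rho$, replace $c_i$ by the point of $\Pi(o,c_i)$ at distance $\rho$ from $o$. By Lemma 1, this point is still in $K(S_i,\rho)$. Hence $o$ is a pivot.

Now suppose that $\Delta>2\rho$ and that neither $a$ nor $b$ is remote. We may assume $a\in S_1$, so $b\in A_a^*\subseteq S_2$. Let $c_2$ be the point of $K(S_2,\rho)$ closest to $a$, and let $\delta=d(a,c_2)\ge\Delta-\rho>0$. We claim that
$$\delta^2\le\rho^2+\Delta^2/2.$$
Take $p,q\in S_2$ from Lemma 2.

- If both lie in $A_a^*$, then $\delta\le d(a,K(A_a^*,\rho))<\sqrt3\rho$. The claim follows because $\Delta>2\rho$.
- Otherwise, $2(\rho^2+\delta^2)\le d(a,p)^2+d(a,q)^2\le4\rho^2+\Delta^2$, which is the claim.

Since $d(c_2,b)\le\rho$, inequality (1) now gives
$$d(c_2,\mu)^2\le\delta^2/2+\rho^2/2-\Delta^2/4\le\rho^2.$$
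Symmetrically, the point of $K(S_1,\rho)$ closest to $b$ is within distance $\rho$ of $\mu$. Hence $\mu$ is a pivot. $\square$

Section 2 solves the problem given a pivot. Section 3 solves it given a remote site and proves Theorem 1. Section 4 proves Theorem 2. Section 5 supplies the subroutines used by all three algorithms, and Section 6 lists open problems.

## 2 Pivot Algorithm

Our algorithms share the following preprocessing of $P$, which takes $O(m)$ time.

**Shortest Paths and Ray Shooting.** In $O(\log m)$ time we can obtain $d(x,y)$, a search tree of height $O(\log m)$ on the vertices of $\Pi(x,y)$, and the point where two shortest paths from a common source diverge [11, 13]. Ray-shooting queries take $O(\log m)$ time [14].

**Balanced Decomposition.** After a random rotation, the vertices have distinct $x$-coordinates. The *wall* of a vertex is the maximal vertical segment of $P$ through it, possibly a single point. The walls are pairwise disjoint and divide $P$ into trapezoids, some of which may be triangles [7]. Joining two walls when they touch a common trapezoid gives a tree of maximum degree three. We compute its centroid decomposition [12] and a point-location structure for the trapezoids [16].

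**Farthest Neighbours.** Brewer and Wang [4, Theorem 2] prove the following. After $O(m)$ preprocessing of $P$, any set of $k$ sites can be processed in $O(k\log k+k\log^2m)$ time so that a farthest site from a query point is found in $O(\log(k+m))$ time.

Every optimization that we perform has the following form.

**Definition 1.** A *geodesic program* consists of these data.

- At most two *centre variables* and at most two *edge variables*, written together as $z=(x_1,\dots,x_k)$. The domain $X_i$ of a centre variable is $P$ or a convex polygon of constant size in $P$. The domain of an edge variable is a segment of a specified edge of $P$. Domains may degenerate to segments or points. The *dimension* is $\kappa=\sum_i\dim X_i$.
- A function $h(z)$ that is the maximum of $O(1)$ terms. Each term is a constant plus a non-negative combination of $O(1)$ distances. Each distance is between a variable and a fixed point, or between a centre variable and an edge variable.
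- A function $g(z)$ that is zero unless stated otherwise. If $X_1$ is a convex polygon of constant size, $g$ may be a ratio of affine functions of $x_1$ whose denominator is positive on $X_1$.
- A set $H$ of sites, with each $p\in H$ assigned to a centre variable $x(p)$.

For a fixed vertex $v$ of $P$, the task is to minimize, in lexicographic order,
$$f_H(z)=\Big(\max\big\{h(z),\ \max_{p\in H}d(x(p),p)\big\},\ \ g(z),\ \ \sum_i d(x_i,v)^2\Big).$$

The last component only makes the minimizer unique. With one centre variable ranging over $P$ and $h=0$, the program computes $\operatorname{rad}(H)$ and $\operatorname{cen}(H)$. We call this a *radius query*. The following theorem is proved in Section 5.

**Theorem 3.** *A list of at most $n$ sites can be prepared in $O(n\log^4N)$ time so that the following holds. If the sites assigned to each variable of a geodesic program form $O(1)$ contiguous sublists of prepared lists, then the program can be solved in expected time $O(\log^6N)$ when $\kappa\le2$, and $O(\log^{14}N)$ when $\kappa\le6$.*

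Fix a point $o\in P$. Every $x\in P$ lies on $\Pi(o,t_o(x))$ for some boundary point $t_o(x)$ that can be computed in $O(\log m)$ time. If $x\in\partial P$, take $x$ itself. If $x=o$ is interior, take any boundary point. Otherwise, extend the last edge of $\Pi(o,x)$ until it hits $\partial P$.

**Pivot-Algo**$(o)$ has three steps.

1. Sort the sites cyclically by $t_o(p)$, breaking ties arbitrarily, and prepare this list.
2. For each starting position, find the $j\in\{0,\dots,n\}$ that minimizes the cost of the partition into the next $j$ sites and the other $n-j$.
3. Return the cheapest partition found.

**Lemma 4.** *Let $D_1=D(c_1,\rho)$ and $D_2=D(c_2,\rho)$ both contain $o$. Let $t_1,\dots,t_4$ occur in this cyclic order on $\partial P$, and let $p_i\in\Pi(o,t_i)$. Then it is impossible that $p_1,p_3\in D_1\setminus D_2$ and $p_2,p_4\in D_2\setminus D_1$.*

*Proof.* Suppose otherwise. Join $t_1,p_1,c_1,p_3,t_3$ in this order by shortest paths, and do the same for $t_2,p_2,c_2,p_4,t_4$. Call the pieces $\Pi(p_i,t_i)$ *tails* and the other pieces *spokes*. By (G4), the two paths share a point $y$.

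A tail of the first path avoids $D_2$. Indeed, if it contained a point of $D_2$, then its site would lie on a shortest path from $o$ to that point, and hence in $D_2$. So it avoids the spokes of the second path. Symmetrically, tails of the second path avoid spokes of the first.

Thus, for some odd $i$ and even $j$, the point $y$ lies on the tails of both $p_i$ and $p_j$, or on the spokes of both. In the first case, $p_i$ and $p_j$ both lie on $\Pi(o,y)$. The one nearer to $o$ then belongs to the disc containing the other, a contradiction. In the second case,
$$2\rho<d(p_i,c_2)+d(p_j,c_1)\le d(p_i,y)+d(y,c_1)+d(p_j,y)+d(y,c_2)\le2\rho,$$
again a contradiction. $\square$

**Theorem 4.** *Pivot-Algo$(o)$ runs in $O(n\log^7N)$ expected time. If $o$ is a pivot, it returns an optimal partition.*

*Proof.* Take two optimal discs containing $o$. By Lemma 4, some cyclic interval of the list contains every site of $D_1\setminus D_2$ and no site of $D_2\setminus D_1$. This interval and its complement form an optimal partition.

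In Step 2, one radius is non-decreasing in $j$ and the other is non-increasing. Binary search therefore finds the best $j$ with $O(\log n)$ radius queries per starting position. $\square$

## 3 Interval Algorithm

We now describe **Interval-Algo**$(a)$, which finds an optimal partition if the site $a$ is remote. It first selects a set $A$ of sites to be covered by the same disc. It then represents each site by an interval and searches among candidate radii.

### 3.1 Choosing the Set $A$

We cannot use $A_a^*$ directly, because $\rho^*$ is unknown. Sort the sites as $p_1,\dots,p_n=a$ by non-increasing distance from $a$, and prepare this list. For $1\le k<n$, let $A_k=\{p_1,\dots,p_k\}$ and
$$\rho_k=\min_{x\in P}\max\big\{\varphi_{A_k}(x),\ d(a,x)/\sqrt3\big\}.$$
By (1), the minimizer $y_k$ is unique. One program of dimension two computes $\rho_k$ and $y_k$. Call $k$ *good* if
$$d(a,y_k)=\sqrt3\rho_k\quad\text{and}\quad d(a,p_{k+1})\le2\rho_k.$$
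If no index is good, Interval-Algo stops without output. Otherwise it takes the smallest good $k$ and sets $A=A_k$ and $\hat\rho=\rho_k>0$.

Since $y_k$ is the only point of $K(A,\hat\rho)\cap D(a,\sqrt3\hat\rho)$, we have
$$d(a,K(A,\hat\rho))=\sqrt3\hat\rho\qquad\text{and}\qquad S\setminus A\subseteq D(a,2\hat\rho). \tag{2}$$

**Lemma 5.** *If $a$ is remote, then a good index exists, $A\subseteq A_a^*$, and $\rho^*\le\hat\rho$.*

*Proof.* Let $j=|A_a^*|$, so that $A_j=A_a^*$ and $\operatorname{rad}(A_j)\le\rho^*$. If $\rho_j<\rho^*$, then $y_j$ is a point of $K(A_j,\rho^*)$ at distance less than $\sqrt3\rho^*$ from $a$. This contradicts remoteness. So $\rho_j\ge\rho^*$, and hence $d(a,p_{j+1})\le2\rho^*\le2\rho_j$.

Suppose $d(a,y_j)<\sqrt3\rho_j$. Then $y_j$ is a local, and thus global, minimizer of the convex function $\varphi_{A_j}$. This gives $\rho_j=\operatorname{rad}(A_j)\le\rho^*$, and $y_j$ contradicts remoteness as before. Therefore $j$ is good.

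The smallest good index $k$ satisfies $k\le j$, so $A\subseteq A_a^*$. If $k=j$, we have already shown $\hat\rho\ge\rho^*$. If $k<j$, then $2\hat\rho\ge d(a,p_{k+1})>2\rho^*$. $\square$

### 3.2 Turning Sites into Intervals

For $p\in S$ and $0\le\rho\le\hat\rho$, define
$$I(p,\rho)=\{t\in\partial P:\ \Pi(a,t)\text{ meets }K(A\cup\{p\},\rho)\}.$$
These sets grow with $\rho$. If $\Pi(a,t)$ meets $K(A,\rho)$, let $c(t,\rho)$ be the first point at which it does so. The points $c(t,\rho)$ form the side of $K(A,\rho)$ that faces $a$. This curve is analogous to the chord of [3].

We cut $\partial P$ at a point $t_0$ that belongs to none of the sets $I(p,\rho)$. If $a\in\partial P$, let $t_0=a$. Otherwise, extend $\Pi(p_1,a)$ beyond $a$ until it hits $\partial P$ at $t_0$. By (2), $a\notin K(A,\hat\rho)$, so $d(a,p_1)>\hat\rho$. Hence all of $\Pi(a,t_0)$ lies outside $D(p_1,\hat\rho)$, as required. We order $\partial P\setminus\{t_0\}$ linearly.

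**Lemma 6.** *Let $0\le\rho\le\hat\rho$.*

1. *If $t\in I(p,\rho)$, then $d(c(t,\rho),p)\le\rho$.*
2. *Each $I(p,\rho)$ is empty or a closed interval.*
3. *For non-empty $X\subseteq S$, we have $\operatorname{rad}(A\cup X)\le\rho$ if and only if the intervals $I(p,\rho)$, $p\in X$, have a common point.*

*Proof.* Part 1 is clear for $p\in A$, so let $p\notin A$ and put $y=c(t,\rho)$. By (2), $d(a,y)\ge\sqrt3\hat\rho$. Moving $y$ towards $a$ by $\hat\rho-\rho$ keeps it in $K(A,\hat\rho)$, so in fact $d(a,y)\ge\sqrt3\hat\rho+(\hat\rho-\rho)$. Using $2\sqrt3\hat\rho\ge\hat\rho+\rho$, we get
$$\rho^2+d(a,y)^2\ \ge\ \rho^2+3\hat\rho^2+(\hat\rho+\rho)(\hat\rho-\rho)\ =\ 4\hat\rho^2\ \ge\ d(a,p)^2.$$
Some point $c$ of $\Pi(a,t)$ lies in $K(A\cup\{p\},\rho)$, and $y\in\Pi(a,c)$. Lemma 1 gives $d(y,p)\le\rho$.

For Part 2, let $C=K(A\cup\{p\},\rho)$. The set $I(p,\rho)$ is closed because $C$ is compact and the condition $d(a,x)+d(x,t)=d(a,t)$ is closed. Let $t_1<t_2<t_3$ with $t_1,t_3\in I(p,\rho)$, and pick $u_i\in C\cap\Pi(a,t_i)$ for $i=1,3$. Join $t_1,u_1,u_3,t_3$ by shortest paths. For every point $x$ of the resulting path, $\Pi(a,x)$ meets $C$. By (G4), this path meets $\Pi(t_2,a)\cup\Pi(a,t_0)$. Since $t_0\notin I(p,\rho)$, it follows that $t_2\in I(p,\rho)$.

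For Part 3, a common point $t$ gives $c(t,\rho)\in K(A\cup X,\rho)$ by Part 1. Conversely, if $c\in K(A\cup X,\rho)$, then $t_a(c)$ lies in all the intervals. $\square$

We defer the proof of the next lemma to Section 5.3.

**Lemma 7.** *Each interval $I(p,\rho)$ can be computed in $O(\log^7N)$ expected time.*

Define the non-increasing function
$$G(\rho)=\min\{\operatorname{rad}(S\setminus X):\ A\subseteq X\subseteq S,\ \operatorname{rad}(X)\le\rho\},$$
where the minimum of the empty set is $\infty$.

**Lemma 8.** *For $0\le\rho\le\hat\rho$, we can compute $G(\rho)$ in $O(n\log^7N)$ expected time. If it is finite, we also obtain a partition of cost at most $\max\{\rho,G(\rho)\}$.*

*Proof.* Compute all the intervals. For each left endpoint $t$, let $X_t=\{p:t\in I(p,\rho)\}$. This set contains $A$, and $\operatorname{rad}(X_t)\le\rho$ by Lemma 6. The same lemma shows that every $X$ in the definition of $G(\rho)$ is contained in some $X_t$. Hence $G(\rho)=\min_t\operatorname{rad}(S\setminus X_t)$.

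Prepare three lists: the sites with empty intervals, the other sites sorted by right endpoint, and those sites sorted by left endpoint. Then $S\setminus X_t$ is the union of the first list, a prefix of the second, and a suffix of the third. So each $t$ costs one radius query. $\square$

### 3.3 Algorithm Description: Interval-Algo

The *candidate radii* are the values $w(p,q)=\operatorname{rad}(A\cup\{p,q\})$ for $p,q\in S$, where $p=q$ is allowed. Each can be computed by one radius query. We maintain an open range $(\rho^-,\rho^+)$ and call a pair *live* if its candidate radius lies in this range.

To *test* a value $w$ in the range, apply Lemma 8 to it and store the resulting partition, if any. Then set $\rho^+=w$ if $G(w)\le w$, and set $\rho^-=w$ otherwise.

The *pool* consists of the pairs $\{p,q\}$ with
$$w(p,p)\le\rho^-,\qquad w(q,q)\le\rho^-,\qquad \rho^-<w(p,q)\le\rho^+.$$

The steps of **Interval-Algo**$(a)$ are these.

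1. Compute $A$ and $\hat\rho$. Apply Lemma 8 to $\hat\rho$, store the partition, and set $(\rho^-,\rho^+)=(-1,\hat\rho)$.
2. Binary search on the values $w(p,p)$, using tests, until none of them lies in the range.
3. While the pool has more than $6n$ pairs, draw one uniformly at random and test its radius if it is live.
4. List the pool, and binary search on its radii until no pair is live.
5. Return the cheapest stored partition.

**Lemma 9.** *After Step 2, the pool always contains every live pair and at most $3n$ other pairs. Given the intervals at $\rho^-$ and $\rho^+$, we can count the pool and sample from it in $O(n\log n)$ time, and list it in additional time linear in its size.*

*Proof.* If $\{p,q\}$ is live, then $w(p,p)$ and $w(q,q)$ are less than $\rho^+$. After Step 2 they are therefore at most $\rho^-$, so the pair is in the pool.

Any other pair in the pool has $w(p,q)=\rho^+$. Then $K(A\cup\{p,q\},\rho^+)$ is a single point $c$. Let $t$ be the larger of the left endpoints of $I(p,\rho^+)$ and $I(q,\rho^+)$. By Lemma 6, $c=c(t,\rho^+)$, so there are at most $n$ possibilities for $c$.

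If $d(c,p)<\rho^+$, then $c$ is a local minimizer of $\varphi_{A\cup\{q\}}$ with value $\rho^+$. This contradicts $w(q,q)\le\rho^-$. So $p$, and likewise $q$, is at distance exactly $\rho^+$ from $c$. By general position, at most three pairs have the same $c$.

If $\rho^-=-1$, the pool is empty. Otherwise, consider the sites whose interval at $\rho^-$ is non-empty, and write $I(p,\rho^\pm)=[l_p^\pm,r_p^\pm]$. By Lemma 6, the pool consists of the pairs whose intervals are disjoint at $\rho^-$ and meet at $\rho^+$. These correspond to the ordered pairs $(p,q)$ with
$$r_p^-<l_q^-\quad\text{and}\quad r_p^+\ge l_q^+.$$
This is a planar dominance relation. A sweep with a balanced search tree counts the partners of every $q$, or reports them, within the stated bounds. To sample, choose $q$ with probability proportional to its count and then choose one of its partners uniformly. $\square$

**Theorem 5.** *Interval-Algo$(a)$ runs in $O(n\log^8N)$ expected time. If $a$ is remote, it returns an optimal partition.*

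*Proof.* We maintain the following invariant. For every candidate radius $w'\le\hat\rho$ outside the range with $G(w')$ finite, some stored partition has cost at most $\max\{w',G(w')\}$.

Step 1 establishes the invariant. If a test of $w$ finds $G(w)\le w$, it stores a partition of cost at most $w$, which accounts for all $w'\ge w$. Otherwise, every $w'\le w$ has $G(w')\ge G(w)=\max\{w,G(w)\}$, so these candidates are accounted for.

Suppose $a$ is remote. By Lemma 5, there is an optimal partition $X\cup(S\setminus X)$ with $A\subseteq X$ and $\operatorname{rad}(X)\le\rho^*\le\hat\rho$. Let $w=\max_{p,q\in X}w(p,q)\le\operatorname{rad}(X)$. The intervals $I(p,w)$, $p\in X$, meet pairwise, so they have a common point. By Lemma 6, $\operatorname{rad}(X)=w$. Thus $\max\{w,G(w)\}\le\rho^*$. No pair is live at the end, so an optimal partition has been stored.

For the running time, consider a round of Step 3. By Lemma 9, the chosen pair is live with probability at least $1/2$, and it is then uniform among the live pairs. So with probability at least $1/4$ it lies in the middle half of the live pairs ordered by radius. In that event, either outcome of the test eliminates at least a quarter of them.

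There are at most $n^2$ pairs, so Step 3 has $O(\log n)$ rounds in expectation. Steps 2 and 4 also make $O(\log n)$ tests. Lemma 8 bounds the cost of each test, and the tests dominate the remaining work. $\square$

**Main-Algo** combines the two algorithms. It finds a farthest pair $a,b$ with one farthest-neighbour query per site. It runs Pivot-Algo on $\operatorname{cen}(S)$ and on the midpoint of $\Pi(a,b)$, and it runs Interval-Algo on $a$ and on $b$. It returns the centres of the two parts of the cheapest partition found.

*Proof of Theorem 1.* By Lemma 3 and Theorems 4 and 5, one of the four runs returns an optimal partition. The expected time is $O(m+n\log^8N)$. If $m\le n^2$, then $\log N=O(\log n)$. Otherwise, $n\log^8N=O(\sqrt m\log^8m)=O(m)$. $\square$

## 4 Covering the Polygon

In this section the sites are the vertices of $P$. Parametrize $\partial P$ by the reals with period $m$, placing the vertex $v_i$ at the integer $i$, and let $e_i=v_iv_{i+1}$. For $\alpha\le\beta\le\alpha+m$, let $R_1(\alpha,\beta)$ be the radius of the boundary chain $[\alpha,\beta]$, and let $R_2(\alpha,\beta)$ be the radius of the chain $[\beta,\alpha+m]$.

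The next two lemmas restate the reduction of [21] in the form we need.

**Lemma 10.** *Two discs that contain the chains $[\alpha,\beta]$ and $[\beta,\alpha+m]$, respectively, cover $P$. Moreover, $\rho^*=\min_{\alpha,\beta}\max\{R_1(\alpha,\beta),R_2(\alpha,\beta)\}$.*

*Proof.* Every point of $P$ lies on $\Pi(\alpha,t)$ for some $t\in\partial P$. One of the two discs contains both $\alpha$ and $t$, and hence the whole path. This proves the first statement.

Conversely, let $D_1$ and $D_2$ be optimal discs. They intersect, since they are closed and cover the connected set $P$. If one of them contains $\partial P$, take $\beta=\alpha$. Otherwise, Lemma 4 with $p_i=t_i$ shows that $\partial P\setminus D_2$ lies in a single component $[\alpha,\beta]$ of $\partial P\cap D_1$. The closed complementary chain then lies in $D_2$. $\square$

For an integer $i$, let $J(i)$ be the smallest integer $j\in[i,i+m]$ with $R_1(i,j)\ge R_2(i,j)$. Then $J(i)>i$ and $J(i+m)=J(i)+m$. For $i<j<J(i)$ we have
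$$R_1(i+1,j)\le R_1(i,j)<R_2(i,j)\le R_2(i+1,j),$$
so $J(i+1)\ge J(i)$. Call $(i,j)$ a *candidate pair* if $0\le i<m$ and $J(i)-1\le j\le J(i+1)-1$. The number of candidate pairs is $\sum_i(J(i+1)-J(i)+1)=2m$.

**Lemma 11.** *Some optimal $(\alpha,\beta)$ has $\alpha\in[i,i+1]$ and $\beta\in[j,j+1]$ for a candidate pair $(i,j)$.*

*Proof.* Take an optimal $(\alpha,\beta)$ with $\alpha\in[i,i+1]$ and $0\le i<m$. If $\beta>J(i+1)$, put $\beta'=J(i+1)$. Then
$$R_2(\alpha,\beta')\le R_2(i+1,\beta')\le R_1(i+1,\beta')\le R_1(\alpha,\beta')\le R_1(\alpha,\beta).$$
If $\beta<J(i)-1$, put $\beta'=J(i)-1$. Then
$$R_1(\alpha,\beta')\le R_1(i,\beta')<R_2(i,\beta')\le R_2(\alpha,\beta')\le R_2(\alpha,\beta).$$
In both cases $(\alpha,\beta')$ is optimal too. So we may assume $J(i)-1\le\beta\le J(i+1)$. $\square$

*Proof of Theorem 2.* Prepare the list of vertices. By convexity, a chain between two vertices has the same radius as its vertex set. Binary search therefore finds all the values $J(i)$ with $O(m\log m)$ radius queries.

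For each candidate pair $(i,j)$, solve the following geodesic program of dimension six. It has centre variables $x_1,x_2\in P$, edge variables $\alpha\in e_i$ and $\beta\in e_j$, and
$$h=\max\{d(x_1,\alpha),\,d(x_1,\beta),\,d(x_2,\alpha),\,d(x_2,\beta)\}.$$
The vertices $v_{i+1},\dots,v_j$ are assigned to $x_1$, and $v_{j+1},\dots,v_{i+m}$ are assigned to $x_2$.

Let $\rho$ be the first component of the optimum. If $e_i\ne e_j$, the discs $D(x_1,\rho)$ and $D(x_2,\rho)$ contain the two chains between $\alpha$ and $\beta$. If $e_i=e_j$, one disc contains every vertex and hence all of $\partial P$. In either case they cover $P$ by Lemma 10.

By Lemma 11, $\rho=\rho^*$ for some candidate pair. By Theorem 3, the $2m$ programs take $O(m\log^{14}m)$ expected time. $\square$

## 5 Solving Geodesic Programs

It remains to prove Theorem 3 and Lemma 7. Give $\prod_iX_i$ the $\ell_2$ product metric. This space is compact and uniquely geodesic, and it has dimension $\kappa$. Along a geodesic $z_\lambda$, every variable follows a shortest path at constant speed. For $z_0\ne z_1$ and $0<\lambda<1$,
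$$f_H(z_\lambda)<\max\{f_H(z_0),f_H(z_1)\}. \tag{3}$$
Indeed, the first component is convex by (G1), and the second is constant or strictly monotone. So each of them is at most its larger endpoint value, and strictly less if the endpoint values differ. The third component is strictly convex by (1).

By compactness and (3), $f_H$ has a unique minimizer $z_H$. Let $\operatorname{val}(H)=f_H(z_H)$.

### 5.1 Programs with Constantly Many Sites

An *anchor* of $x$ with respect to $p$ is a point $u\in\Pi(p,x)$ that sees $x$ and is either $p$ or a vertex of $P$. It satisfies $d(p,x)=d(p,u)+|ux|$. We use two standard properties of funnels [11, 12].

**(F1)** Let $T$ be a trapezoid of the decomposition and let $p\notin T$. All shortest paths from $p$ enter $T$ through one vertical segment. Extending the edges of the funnel from $p$ to this segment gives a sequence of pairwise disjoint maximal segments of $T$. They divide $T$ into closed convex cells of constant size, and the points of each cell share an anchor. The shortest-path structure supports binary search on this sequence in $O(\log m)$ time per step. (If $p\in T$, there is one cell, with anchor $p$.)

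**(F2)** Let $e$ be an edge of $P$, let $\alpha\in e$, and let $x\notin e$. Let $u_1,u_2$ be anchors of $x$ with respect to the endpoints of $e$. If $u_1-x$ and $u_2-x$ are linearly independent and $\alpha-x$ is a combination of them with positive coefficients, then $x$ sees $\alpha$. Otherwise, $\Pi(x,\alpha)$ passes through $u_1$ or $u_2$.

**Lemma 12.** *A geodesic program of dimension $\kappa$ with $|H|=O(1)$ can be solved in $O(\log^{\kappa+1}m)$ time.*

*Proof.* We use induction on $\kappa$. For $\kappa=0$, constantly many distance queries suffice. Let $\kappa>0$, write $f=f_H$, and let $z^*=(x_1^*,\dots,x_k^*)$ be the minimizer.

*Locating one variable.* By *cuts* we mean either the walls of $P$, or the segments of (F1) in a trapezoid that contains $X_i$. Two cuts are *neighbours* if they touch a common cell. In both cases the cuts are disjoint and form a tree of maximum degree three. We find $O(1)$ cells, one of which contains $x_i^*$, by a balanced search of this tree. At a cut $\sigma$ there are three cases.

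- If $\sigma$ misses $X_i$, continue on the side of $\sigma$ that contains $X_i$. Locating any point of $X_i$ identifies this side.
- If $X_i\subseteq\sigma$, stop.
- Otherwise, $X_i$ lies in no cut. Since cuts are maximal segments, each meets $X_i$ in a set of smaller dimension. For each cut $\tau$ that meets $X_i$ and is $\sigma$ or a neighbour of $\sigma$, use induction to find the minimizer $z_\tau$ subject to $x_i\in X_i\cap\tau$. If some neighbour $\tau$ has $f(z_\tau)<f(z_\sigma)$, continue on the side of $\sigma$ that contains $\tau$. If not, stop.

We also stop when the chosen side has no cut still under consideration. On stopping, we report the cells that touch $\sigma$.

Only the third case needs justification. If $f(z_\tau)<f(z_\sigma)$, then by (3) the whole geodesic from $z_\tau$ to $z^*$ has $f<f(z_\sigma)$. Along it, $x_i$ never meets $\sigma$, so $x_i^*$ is on the side that contains $\tau$. Now suppose that no neighbour is better than $\sigma$, and that $x_i^*$ lies strictly beyond a neighbour $\tau$. The geodesic from $z_\sigma$ to $z^*$ then has an interior point with $x_i\in\tau$. At that point $f<f(z_\sigma)\le f(z_\tau)$, contradicting the definition of $z_\tau$.

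The search has $O(\log m)$ steps, each taking $O(\log^\kappa m)$ time.

*Making the distances explicit.* We run the following searches. After each one, we branch over the reported cells that meet the domain of the variable, and restrict the domain to the chosen cell.

1. Locate every variable in a trapezoid.
2. For every distance $d(x_i,p)$ to a fixed point that occurs in $f$, locate $x_i$ among the cells of (F1) for $p$.
3. For every distance $d(x,\alpha)$ to an edge variable $\alpha\in e$, locate $x$ with respect to both endpoints of $e$. This gives anchors $u_1,u_2$. Then locate $\alpha$ with respect to $u_1$ and $u_2$.

There are $O(1)$ searches and $O(1)$ final branches, and one branch contains $z^*$. In a final branch, each distance to a fixed point has the form $d(p,u)+|ux_i|$ for a known $u$. By (F2), each $d(x,\alpha)$ equals either $|x\alpha|$ or $\min_{j=1,2}(|xu_j|+d(u_j,\alpha))$, and a condition of constant size decides which. (If $x\in e$, it is $|x\alpha|$.)

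Each final branch is thus a semialgebraic problem of constant size. We solve them all and return the best solution. $\square$

### 5.2 Programs with Many Sites

Fix all the data of a program except its set of sites. Then $\operatorname{val}$ is monotone under inclusion. A site $p\in V$ is *extreme* in $V$ if $\operatorname{val}(V\setminus\{p\})<\operatorname{val}(V)$.

**Lemma 13.** *Every $V\subseteq H$ has a subset of at most $\kappa+1$ sites with the same value. In particular, $V$ has at most $\kappa+1$ extreme sites.*

*Proof.* For non-empty $V$ we have $f_V=\max_{p\in V}f_{\{p\}}$. So the sets $\{z:f_{\{p\}}(z)<\operatorname{val}(V)\}$, $p\in V$, have empty intersection. They are convex by (3). By (G3), at most $\kappa+1$ of them have empty intersection. The corresponding sites form the desired subset, which must contain every extreme site. $\square$

A site $p$ *violates* $V$ if, at $z_V$, the distance $d(x(p),p)$ exceeds the first component of $\operatorname{val}(V)$. Since minimizers are unique, a superset of $V$ has a larger value exactly when it contains a site that violates $V$.

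We fix one random order of $S$. To *prepare* a list, build a balanced tree on its positions. At each node, build a second balanced tree on the sites of that node, in the random order. At each node of a second tree, build a farthest-neighbour structure. These structures hold $O(n\log^2n)$ sites in total, so preparation takes $O(n\log^4N)$ time.

The sites of a program split into $O(\log n)$ nodes of the first trees. One farthest-neighbour query decides whether a node of a second tree contains a violator. By descending the second trees, we find the earliest violator in the random order in $O(\log^3N)$ time.

Let $q_1,\dots,q_M$ be the sites of $H$ in the random order, and let $H_i=\{q_1,\dots,q_i\}$. In the implementation, indices are represented by ranks in the order of $S$. The procedure **Solve**$(W,i)$ returns a set $V$ with $W\subseteq V\subseteq W\cup H_i$ and $\operatorname{val}(V)=\operatorname{val}(W\cup H_i)$.

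1. Set $V=W$.
2. Compute $z_V$ and find the earliest site $q_j\in H_i$ that violates $V$. If there is none, return $V$.
3. Let $V'=\text{Solve}(V\cup\{q_j\},\,j-1)$. By exhaustive search, find $B\subseteq V'$ with $|B|\le\kappa+1$ and $\operatorname{val}(B)=\operatorname{val}(V')$. Set $V=W\cup B$ and go to Step 2.

*Proof of Theorem 3.* We call Solve$(\emptyset,M)$ and return the minimizer for the resulting set.

*Correctness.* We use induction on $i$. Let $j'$ be the index found in the previous pass through Step 2, with $j'=0$ initially. We claim that $W\subseteq V\subseteq W\cup H_{j'}$ and $\operatorname{val}(V)=\operatorname{val}(W\cup H_{j'})$. This holds initially. Given the claim, the next index $j$ exceeds $j'$, and
$$\operatorname{val}(W\cup H_{j-1})=\operatorname{val}(V)<\operatorname{val}(V\cup\{q_j\})\le\operatorname{val}(W\cup H_j). \tag{4}$$
The recursive call returns a subset of $W\cup H_j$ with value $\operatorname{val}(W\cup H_j)$, which restores the claim. When no violator remains, $\operatorname{val}(V)=\operatorname{val}(W\cup H_i)$.

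*Depth.* In the recursive call of Step 3 and in all its descendants, the first argument $W'$ satisfies $V\cup\{q_j\}\subseteq W'\subseteq W\cup H_j$. By (4), $q_j$ is extreme in $W'$. So the first argument of a call at depth $s$ has $s$ distinct extreme sites. By Lemma 13, the depth is at most $\kappa+1$. The first argument grows by at most $\kappa+2$ sites per level. Hence all the sets $W$, $V$, and $V'$ have constant size, and Lemma 12 applies to them.

*Number of calls.* Call $j$ a *record* for $W$ if $\operatorname{val}(W\cup H_j)>\operatorname{val}(W\cup H_{j-1})$, and let $Z_W$ be the number of records. By (4), a call with first argument $W$ makes at most $Z_W$ recursive calls.

Fix $W$ and reveal the order of $H$ from last to first. The index $j$ is a record only if $q_j$ is extreme in $W\cup H_j$. Conditioned on $q_{j+1},\dots,q_M$, this has probability at most $(\kappa+1)/j$. Therefore
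$$\mathbb E\big[2^{Z_W}\big]\le\prod_{j=1}^M\Big(1+\frac{\kappa+1}{j}\Big)\le(M+1)^{\kappa+1}.$$

The sets $W$ that actually occur depend on the order. We therefore let $Z$ be the maximum of $Z_W$ over all $W\subseteq H$ with $|W|\le(\kappa+1)(\kappa+2)$. There are $N^{O(1)}$ such sets, so $\mathbb E[2^Z]\le N^C$ for a constant $C$. Markov's inequality gives $\Pr[Z>C\log_2N+y]\le2^{-y}$ for all $y\ge0$. The number of passes through Step 2 is $O((Z+1)^{\kappa+1})$, and its expectation is thus $O(\log^{\kappa+1}N)$.

Each pass costs $O(\log^{\kappa+1}N+\log^3N)$ time, apart from recursion. The total is $O(\log^6N)$ for $\kappa\le2$ and $O(\log^{14}N)$ for $\kappa\le6$.

Finally, $z_H$ and $\operatorname{val}(H)$ do not depend on the random order. Hence neither do the programs posed by our algorithms, and the expected bound applies to each of them. $\square$

### 5.3 Computing the Intervals

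*Proof of Lemma 7.* Let $H=A\cup\{p\}$, $C=K(H,\rho)$, and $I=I(p,\rho)$. Every program below has one centre variable $x$ and site set $H$. A radius query decides whether $C$ is empty. If it is not, then $t_a(\operatorname{cen}(H))\in I$. We explain how to find one endpoint of $I$; the other is symmetric.

To decide whether $t\in I$, solve the program with domain $P$ and
$$h(x)=\rho+d(a,x)+d(x,t)-d(a,t).$$
We have $h\ge\rho$, with equality exactly on $\Pi(a,t)$. So $t\in I$ if and only if the first component of the optimum is $\rho$.

Use this test in a binary search on the vertices of $P$ between $t_a(\operatorname{cen}(H))$ and $t_0$. This confines the endpoint to a segment of one edge. Next, search among the points where the extended edges of the funnel from $a$ meet that segment.

After $O(\log m)$ tests we have a boundary segment $t_1t_2$, with $t_1\in I$ and $t_2\notin I$, whose points share an anchor $u$ with respect to $a$. Since $t_2\notin I$, the path $\Pi(a,u)$ misses $C$. Thus a point $t\in t_1t_2$ is in $I$ exactly when the segment $ut$ meets $C$.

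From now on let $h$ be the constant $\rho$. A program whose domain $X$ meets $C$ then minimizes $g$ over $X\cap C$.

Suppose first that $u,t_1,t_2$ are collinear. The anchor $u$ is not strictly between $t_1$ and $t_2$, since neither a vertex of $P$ nor $t_0$ lies there, and $a=t_0$ whenever $a\in\partial P$. As $t_1\in I$ and $t_2\notin I$, it follows that $t_2\in ut_1$. The endpoint is then the point of $C\cap t_1t_2$ nearest to $t_2$. One program with an affine $g$ finds it.

Otherwise, choose affine coordinates $(\xi,\eta)$ with $u=(0,0)$, $t_1=(1,0)$, and $t_2=(1,1)$. The triangle $T=ut_1t_2$ lies in $P$ and meets $C$. One program with $g=\xi$ finds the minimum $\xi_0$ of $\xi$ over $T\cap C$, and $\xi_0>0$ because $u\notin C$. A second program, with domain $T\cap\{\xi\ge\xi_0\}$ and $g=-\eta/\xi$, finds the maximum $s$ of $\eta/\xi$ over $T\cap C$. The endpoint is $(1,s)$.

In total we solve $O(\log m)$ programs of dimension at most two, and Theorem 3 gives the bound. $\square$

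## 6 Concluding Remarks

Both versions of the geodesic two-centre problem can be solved exactly in near-linear expected time. For point sets, Lemma 3 reduces the problem to four explicit cases, with no packing argument.

Most of the logarithmic factors come from Theorem 3, where we preferred one general subroutine to several faster special ones. It remains open whether the point-set problem can be solved in $O(m+n\log n)$ time, matching the planar bound, and whether the polygon problem can be solved in $O(m\log m)$ time, matching the convex case. We also leave open whether near-linear time can be achieved deterministically.
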